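\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dense}{\operatorname{Dense}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title{Exceptional times for Voronoi percolation\\ from the box-crossing property}
\author{Claude}
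\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vanneuville proved that critical planar Voronoi percolation has exceptional times with an unbounded black component, both when the colors are resampled in a frozen tiling and when the points follow long range L\'evy processes. We give a short proof of these theorems. The only percolation estimate that it quotes is Tassion's annealed box-crossing property.

Both dynamics are compared with an independent thinning of the Poisson process. The thinning is then controlled by the revealment method of Schramm and Steif, together with a polynomial improvement of the Harris inequality which we prove directly. No quenched estimate, four-arm event or separation of arms is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Models and main results}

Let $\omega$ be a Poisson process of intensity $1$ in $\R^2$ whose points are colored black or white by independent fair coins. Write $d^+(u)$ and $d^-(u)$ for the Euclidean distances from $u\in\R^2$ to the black points and to the white points. We call $u$ \textbf{black} if $d^+(u)\le d^-(u)$ and \textbf{white} if $d^-(u)\le d^+(u)$. Thus each closed Voronoi cell has the color of its center. This is critical Voronoi percolation, and a.s.\ it has no unbounded black component (see \cite{BR06}).

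Start from $\omega(0)=\omega$ and let the points move according to independent copies of a planar L\'evy process $(Y_t)_{t\ge0}$ with $Y_0=0$. The colors are either kept fixed, or resampled at rate $1$ independently of each other and of the motion. In both cases $(\omega(t))_{t\ge 0}$ is stationary. The \textbf{frozen dynamics} is the case where $Y\equiv0$ and the colors are resampled. A time $t$ is \textbf{exceptional} if $\omega(t)$ has an unbounded black component.

We prove the following statements, which are Theorems~1.1, 1.2 and~1.3 of \cite{Van21}.

\begin{thm}\label{t.frozen}
The frozen dynamics has exceptional times almost surely.
\end{thm}

\begin{thm}\label{t.levy}
There is $\alpha_0>0$ with the following property. Suppose that the colors are kept fixed and that, for some $\alpha\in(0,\alpha_0]$ and $c_Y>0$,
\begin{equation}\label{e.tail}
\Pro\big[\|Y_t\|_2\ge L\big]\ge c_Y\,t\,L^{-\alpha}\qquad\text{for all } L\ge1,\ t\in[0,1].
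\end{equation}
Then there are exceptional times almost surely.
\end{thm}

\begin{thm}\label{t.mixed}
If the colors are resampled then, for every L\'evy process $Y$, there are exceptional times almost surely.
\end{thm}

\subsection{Previous results}

The second moment approach to exceptional times goes back to H\"aggstr\"om, Peres and Steif \cite{HPS97}. Schramm and Steif \cite{SS10} carried it out on the triangular lattice, using randomized algorithms and the values of the critical exponents. Garban, Pete and Schramm \cite{GPS10} treated $\Z^2$ through the spectral sample, and Tassion and Vanneuville \cite{TV} later found a proof by differential inequalities. Long range conservative dynamics were handled by Garban and Vanneuville \cite{GV19}, who built on \cite{BGS13} and showed that the small spectral sets are localized in space.

The proof in \cite{Van21} adapts \cite{GPS10,GV19} to an annealed spectral sample. It relies on the quenched estimates of \cite{AGMT16,Van25}, on the multi-arm quasi-multiplicativity of \cite{Van19}, and on a further quasi-multiplicativity property for coupled configurations. That work also gives sharp noise sensitivity and sharp lower tails for the spectral sample, which we do not recover. We use none of these results, nor the recent preprint \cite{OAI26} on Cardy's formula for this model.

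Our proof returns to the method of \cite{SS10}. That method needs the two-arm probability to be polynomially smaller than the square of the one-arm probability. For lattice models, this was proved without exponents by Radhakrishnan and Tassion \cite{RT}, who noted that it makes \cite{SS10} applicable to $\Z^2$, and by Gassmann and Manolescu \cite{GM}. The first proof uses the stability of the four-arm event under noise, and the second uses separation of arms. These two papers and \cite{SS10} are the closest to ours in method.

\subsection{Ideas of the proof}

\begin{enumerate}
\item \emph{Both dynamics are dominated by thinning} (Lemma~\ref{l.compare}). Condition on the points whose colors at times $0$ and $t$ agree. By the Harris inequality, the values of an increasing function at these two times become negatively correlated. This observation replaces all quenched estimates. We do not know an earlier occurrence of it; a comparison in the opposite direction, credited to Vanneuville, appears in \cite{BPY}. For the L\'evy dynamics, one conditions instead on the points that have not moved far.
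\item \emph{One revealment bound per dyadic scale} (Theorem~\ref{t.spec}). We apply the Schramm--Steif argument with a box of random size revealed in advance. The resulting bound decays as a power of the scale. It therefore also provides the spatial localization needed for long range dynamics, as in \cite{GV19,Van21}.
\item \emph{A direct improvement of the Harris inequality} (Proposition~\ref{p.strict}). As in \cite{GM}, a constant factor is gained at each scale from a box through which the arms are forced. We do the forcing separately for the black arm and for the white arm, so that only monotone events have to be glued.
\end{enumerate}

\subsection{Some notations}

We write $|u|$ for the sup norm, $B_r=[-r,r]^2$ and $A(r,R)=\{u: r\le|u|\le R\}$. A path \textbf{crosses} an annulus if it stays in it and joins its two boundary components. A \textbf{circuit} in an annulus is a closed path in it that surrounds the center. The $L^2(\Pro)$ norm is $\|\cdot\|$. The constants $c,C\in(0,\infty)$ may change from line to line and never depend on the scales. A function of $\omega$ is \textbf{increasing} if it is non-decreasing in the set of black points and non-increasing in the set of white points. Conditional expectations given part of a Poisson process are defined everywhere, by integrating out the other part.

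\subsection{Estimates for crossing and arm events}\label{ss.arm}

Besides elementary facts on Poisson processes and plane topology, we quote three results.
\begin{itemize}
\item \textbf{Box-crossing property} \cite{Tas16}. For every $\beta>0$ there is $c>0$ such that, for all $s\ge1$, the rectangle $[0,\beta s]\times[0,s]$ has a black left-right crossing with probability at least $c$.
\item \textbf{Harris inequality} \cite[Theorem~20.4]{LP17}. Split the state space of a Poisson process into two measurable parts. Two bounded functions that are both non-decreasing in the points of the first part and non-increasing in those of the second have non-negative covariance.
\item \textbf{Fock space formula} \cite[Theorem~18.6]{LP17}. If $g$ is a square integrable function of a Poisson process of intensity $\nu$, and $\nabla_x g$ is the change in $g$ when the point $x$ is added, then
\begin{equation}\label{e.fock}
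\Var g=\sum_{n\ge1}\frac1{n!}\int \E[\nabla_{x_1}\cdots\nabla_{x_n}g]^2\,d\nu^{\otimes n}.
\end{equation}
\end{itemize}

\paragraph{A local coloring.} As is usual for this model \cite{BR06,Tas16}, we cut off the dependence at logarithmic range. Set
\[
\lambda(u)=\log(3+|u|),\qquad \phi(u)=\min\big(d^-(u),\lambda(u)\big)-\min\big(d^+(u),\lambda(u)\big).
\]
A point or a path is \textbf{positive} if $\phi>0$ on it and \textbf{negative} if $\phi<0$ on it. Positive points are black and negative points are white. The field $\phi$ is continuous in $u$, increasing in $\omega$, and changes sign when the colors are swapped. Its restriction to a set $D$ depends only on the points of $\omega$ in
\[
N(D)=\{v:\ \|v-u\|_2<\lambda(u)\text{ for some }u\in D\}.
\]

Let $\dense(r)$ be the event that $\min(d^+,d^-)<\lambda$ on $\{|u|\ge r\}$. On this event, $\phi$ and $d^--d^+$ have the same sign on $\{|u|\ge r\}$. A union bound over unit squares shows that
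\[
\varepsilon(r):=1-\Pro[\dense(r)]\quad\text{decays faster than any power of }r.
\]
Given a rectangle or an annulus, a.s.\ the tiling is in general position with respect to it and all its vertices have degree three. A black or white crossing can then be moved off the set $\{d^+=d^-\}$. So, on $\dense(r)$ and in $\{|u|\ge r\}$, black crossings are a.s.\ equivalent to positive ones, and white crossings to negative ones. In particular, the box-crossing property holds for positive and for negative paths, in rectangles of bounded aspect ratio that lie far enough from the origin.

Fix a large constant $r_0$. In particular, $N(A(r,R))\subseteq A(r/2,2R)$ for $r\ge r_0$. For $r_0\le r<R$, define
\begin{align*}
\pi_1(r,R)&=\Pro[A(r,R)\text{ is crossed by a positive path}],\\
\pi_2(r,R)&=\Pro[A(r,R)\text{ is crossed by a black path and by a white path}].
\end{align*}
Put $\pi_j(r,R)=1$ if $R\le r$, and $\pi_1(R)=\pi_1(r_0,R)$. Note that $\pi_2$ refers to the true coloring, whose law is translation invariant. The following estimates are standard.

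\begin{lem}\label{l.arm}
For $r_0\le r\le s\le s'\le R$ with $s'\le 8s$,
\[
\textup{(i)}\ \ \pi_1(r,s)\,\pi_1(s',R)\le C\pi_1(r,R),\qquad
\textup{(ii)}\ \ \pi_1(r,R)\ge c\Big(\frac rR\Big)^{C},\qquad
\textup{(iii)}\ \ \pi_2(r,R)\ge c\,\frac rR .
\]
\end{lem}

\begin{proof}
For (i), join the two arms by positive circuits in $A(s/2,s)$ and $A(s',2s')$ and a positive left-right crossing of $[\max(r,s/2),2s']\times[0,s/2]$. Omit the first circuit if $s<2r$ and the second if $R<2s'$. The Harris inequality and the box-crossing property give (i). Iterating (i) gives (ii).

With probability at least $c$, the bottom third of $[R,5R]\times[0,3R]$ has a positive left-right crossing and its top third has a negative one, since these events are independent. Then no top-bottom path avoids $\{d^+=d^-\}$, so this set contains a left-right crossing. That crossing is both black and white, and it meets the segment $\{3R\}\times[0,3R]$. Cover the segment by at most $CR/r$ translates of $B_r$ centered on it. A union bound gives (iii).
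\end{proof}

\subsection{Organization of the paper}

Section~\ref{s.thin} compares the dynamics with thinning, states the spectral estimate, and deduces the three theorems from it. Section~\ref{s.proof} proves the spectral estimate. Appendix~\ref{a.second} contains the routine passage from a second moment bound to an exceptional time.

\section{Thinning and the spectrum of the one-arm event}\label{s.thin}

\subsection{The Hoeffding decomposition and thinning}

For $i\in\Z^2$, let $\omega_i$ be the restriction of $\omega$ to $\square_i=i+[0,1)^2$. For an integer $L$, let $\Lambda_L=\{i:\square_i\subseteq B_L\}$ and $\cF_L=\sigma(\omega_i:i\in\Lambda_L)$. A bounded function $g$ of finitely many of the independent variables $\omega_i$ has an orthogonal \textbf{Hoeffding decomposition}
\[
g=\sum_S g_S ,
\]
where $g_S$ depends only on $(\omega_i)_{i\in S}$ and has mean zero in each of these variables separately. We have $\E[g\mid\cF_L]=\sum_{S\subseteq\Lambda_L}g_S$.

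Let $\zeta_p$ be obtained from $\omega$ by deleting each point independently with probability $p$, and set
\[
[g]_p=\big\|\E[g\mid\zeta_p]\big\| .
\]
This is a seminorm in $g$. It is non-increasing in $p$ by Jensen's inequality, and $0\le g\le h$ implies $[g]_p\le[h]_p$.

\begin{lem}\label{l.thin}
We have $\displaystyle\int_0^1[g]_p^2\,dp\le\sum_S\frac{\|g_S\|^2}{|S|+1}$.
\end{lem}

\begin{proof}
Suppose first that $g$ depends on a single square. The function $\E[g\mid\zeta_p]$ of $\zeta_p$ has the same expected iterated differences as $g$, while the intensity is multiplied by $1-p$. By \eqref{e.fock}, its variance is at most $(1-p)\Var g$. In general, $g\mapsto\E[g\mid\zeta_p]$ is the tensor product of these one-square operators, which fix constants and preserve means. Hence $[g]_p^2\le\sum_S(1-p)^{|S|}\|g_S\|^2$. Now integrate in $p$.
\end{proof}

\subsection{Comparison of the dynamics with thinning}

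\begin{lem}\label{l.compare}
Let $t\ge0$ and let $g,h$ be bounded functions of finitely many $\omega_i$.
\begin{itemize}
\item[(a)] If the colors are resampled and $g$ is increasing, then
\[
\E\big[g(\omega(0))\,g(\omega(t))\big]\le[g]_p^2\qquad\text{with } p=(1-e^{-t})/2 .
\]
\item[(b)] If the colors are kept fixed and $g,h$ are $\cF_{2L}$-measurable, then
\[
\big|\E\big[g(\omega(0))\,h(\omega(t))\big]\big|\le[g]_p\,[h]_p\qquad\text{with } p=\Pro\big[\|Y_t\|_2\ge6L\big].
\]
\end{itemize}
\end{lem}

\begin{proof}
Mark each point with its displacement and with its colors at times $0$ and $t$. In case (a), call a point \emph{special} if its two colors differ. In case (b), call it special if its displacement has Euclidean norm at least $6L$. The special points and the remaining, \emph{ordinary}, points form two independent marked Poisson processes. Let $\mathcal O$ be the $\sigma$-algebra generated by the ordinary points and their marks.

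At each of the times $s\in\{0,t\}$, the ordinary and special points form Poisson processes of intensities $1-p$ and $p$, with independent fair colors. So $\E[g(\omega(s))\mid\mathcal O]$ has the law of $\E[g\mid\zeta_p]$, and its norm is $[g]_p$. The same holds for $h$.

In case (a), fix the ordinary points. Both $g(\omega(0))$ and $-g(\omega(t))$ are non-decreasing in the special points that go from black to white, and non-increasing in those that go from white to black. By the Harris inequality,
\[
\E\big[g(\omega(0))\,g(\omega(t))\mid\mathcal O\big]\le\E\big[g(\omega(0))\mid\mathcal O\big]\,\E\big[g(\omega(t))\mid\mathcal O\big].
\]
In case (b), no special point lies in $B_{2L}$ at both times, because $B_{2L}$ has diameter less than $6L$. So $g(\omega(0))$ and $h(\omega(t))$ depend on disjoint parts of the special process, and they are independent given $\mathcal O$. In both cases the Cauchy--Schwarz inequality finishes the proof.
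\end{proof}

\subsection{The spectral estimate}

From now on, $L$ and $R$ are powers of $2$, except in Proposition~\ref{p.strict} and its proof. Let $f$ be the indicator that $A(r_0,R)$ is crossed by a positive path. Let $F\ge f$ be the indicator that it is crossed by a positive path or by a negative path. The function $f$ is increasing, while $F$ is easier to determine by an algorithm. Put
\[
\cS_L=\{S\subseteq\Lambda_{2L}:\ S\not\subseteq\Lambda_L\}.
\]

\begin{thm}\label{t.spec}
There exist $\gamma>0$, $C<\infty$ and a power of two $L_0\ge 2r_0$ such that, for $L\ge L_0$ and $R\ge8L$,
\[
\sum_{S\in\cS_L}\frac{\|F_S\|^2}{|S|}\le CL^{-\gamma}\,\pi_1(R)^2 .
\]
\end{thm}

\subsection{Proofs of existence of exceptional times}

Let $R\ge8L_0$, and set $m=\E[f\mid\cF_{R/4}]$ and $M=\E[F\mid\cF_{R/4}]$. Then $m$ is increasing, $0\le m\le M$ and $\E[m]=\pi_1(R)$. The next lemma is proved in Appendix~\ref{a.second}.

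\begin{lem}\label{l.second}
For any of our dynamics, there is a.s.\ an exceptional time in $[0,1]$ provided that
\begin{equation}\label{e.second}
\int_0^1\E\big[m(\omega(0))\,m(\omega(t))\big]\,dt\le C\pi_1(R)^2\qquad\text{for all }R\ge 8L_0 .
\end{equation}
\end{lem}

Decompose $M=\sum_LD_L$, where $L$ runs over the powers of two in $[L_0/2,R/8]$ and
\[
D_{L_0/2}=\E[F\mid\cF_{L_0}],\qquad D_L=\sum_{S\in\cS_L}F_S\quad\text{for }L\ge L_0 .
\]
Each $D_L$ is bounded and $\cF_{2L}$-measurable. Crossings of $A(2L_0,R)$ are independent of $\cF_{L_0}$, so Lemma~\ref{l.arm} gives $0\le D_{L_0/2}\le2\pi_1(2L_0,R)\le C\pi_1(R)$. With Lemma~\ref{l.thin} and Theorem~\ref{t.spec}, we obtain for all these $L$ that
\begin{equation}\label{e.DL}
\int_0^1[D_L]_p^2\,dp\le CL^{-\gamma}\pi_1(R)^2 .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{t.frozen} and~\ref{t.mixed}]
For $t\in[0,1]$ we have $(1-e^{-t})/2\ge t/4$. By Lemma~\ref{l.compare}(a), the triangle inequality and \eqref{e.DL}, the left side of \eqref{e.second} is at most
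\[
\int_0^1[m]_{t/4}^2\,dt\le4\int_0^1[M]_p^2\,dp\le C\Big(\sum_LL^{-\gamma/2}\Big)^2\pi_1(R)^2\le C\pi_1(R)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.levy}]
Take $\alpha_0=\gamma/4$. Given $L$ and $L'$, apply Lemma~\ref{l.compare}(b) at the scale $\max(L,L')$. By \eqref{e.tail}, the parameter $p$ is at least $qt$, where $q=c_Y(6\max(L,L'))^{-\alpha}\le1$. The Cauchy--Schwarz inequality and \eqref{e.DL} give
\[
\int_0^1\big|\E\big[D_L(\omega(0))\,D_{L'}(\omega(t))\big]\big|\,dt\le\frac1q\int_0^1[D_L]_p[D_{L'}]_p\,dp\le C(LL')^{\alpha-\gamma/2}\pi_1(R)^2 .
\]
Since $\alpha\le\gamma/4$, this is summable over the powers of two $L,L'$. So \eqref{e.second} holds with $M$ in place of $m$, and hence for $m$.
\end{proof}

\section{Proof of the spectral estimate}\label{s.proof}

\subsection{Preliminary results}

The first lemma is a weighted and conditional form of \cite[Theorem~1.8]{SS10}, and the proof is that of Schramm and Steif. See \cite{LPY} for a version on Poisson space. An \textbf{algorithm} queries variables one at a time, each choice depending only on the values already seen.

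\begin{lem}\label{l.ss}
Let $g$ be a bounded function of $(\omega_i)_{i\in I}$, with $I$ finite, and let $U\subseteq I$. Suppose that an algorithm determines $g$ and begins by querying all of $U$. Suppose also that, whatever the values in $U$, it queries each $i\notin U$ with conditional probability at most $\delta_i>0$. Write $\delta(T)=\sum_{i\in T}\delta_i$. Then, for every $k\ge1$,
\[
\sum_{S:\,|S\setminus U|=k}\frac{\|g_S\|^2}{\delta(S\setminus U)}\le\|g\|^2 .
\]
\end{lem}

\begin{proof}
When the variables in $U$ are frozen, the component of $g$ indexed by $T\subseteq I\setminus U$ is $\sum_{S:\,S\setminus U=T}g_S$. By integrating over the frozen variables, we reduce to the case $U=\emptyset$.

Let $\Sigma$ be the left side and let $h=\sum_{|S|=k}g_S/\delta(S)$, so that $\Sigma=\E[gh]$. Let $Z$ be the set of queried indices, and let $\cG$ be generated by $Z$ and the queried values. Given $\cG$, the other variables keep their original law. As a function of them, $h$ has constant component $\E[h\mid\cG]$. Its components of size $k$ are the $h_S$ with $S\cap Z=\emptyset$, since all other terms involve fewer than $k$ unqueried variables. Therefore
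\[
\E[h^2\mid\cG]\ge\E[h\mid\cG]^2+\sum_{S\cap Z=\emptyset}\|h_S\|^2 .
\]
Taking expectations, we get
\[
\big\|\E[h\mid\cG]\big\|^2\le\sum_{|S|=k}\Pro[S\cap Z\ne\emptyset]\,\|h_S\|^2\le\Sigma .
\]
As $g$ is $\cG$-measurable, $\Sigma=\E\big[g\,\E[h\mid\cG]\big]\le\|g\|\sqrt\Sigma$.
\end{proof}

The second ingredient is the Voronoi analogue of the inequality of \cite{RT,GM}. It is proved in Subsection~\ref{ss.strict}.

\begin{prop}\label{p.strict}
There is $\kappa\in(0,1]$ such that, for all real $r_0\le r\le R$,
\[
\pi_2(r,R)\le C\,(r/R)^{\kappa}\,\pi_1(r,R)^2+\varepsilon(r).
\]
\end{prop}

\begin{cor}\label{c.two}
There is $\theta\in(0,1)$ such that, for large $L$, for $\ell=L^\theta$ and for all $0<d\le L$,
\[
\pi_2(\ell,d)\le C\,\frac{L^{1-\kappa/2}}{d}\,\pi_1(L)^2 .
\]
\end{cor}

\begin{proof}
The case $d<\ell$ follows from the case $d=\ell$, so let $d\ge\ell$. For radii in $[\ell,L]$, the term $\varepsilon(r)$ in Proposition~\ref{p.strict} can be absorbed in the main term, by Lemma~\ref{l.arm}(ii). Using Lemma~\ref{l.arm}(iii), then the proposition twice, then Lemma~\ref{l.arm}(i) twice, we find
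\[
c\,\frac dL\,\pi_2(\ell,d)\le\pi_2(\ell,d)\,\pi_2(d,L)\le C\Big(\frac\ell L\Big)^\kappa\pi_1(\ell,d)^2\,\pi_1(d,L)^2\le C\Big(\frac\ell L\Big)^\kappa\frac{\pi_1(L)^2}{\pi_1(\ell)^2}.
\]
By Lemma~\ref{l.arm}(ii), $\ell^\kappa/\pi_1(\ell)^2\le C\ell^{C_1}$ for some $C_1\ge1$ that does not depend on $\theta$. Take $\theta=\kappa/(2C_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.spec}}

Let $L$ be large, $R\ge8L$ and $\ell=L^\theta$. Freeze the configuration $\xi=(\omega_i)_{i\notin\Lambda_{4L}}$, and let $F^\xi$ be the resulting function of $(\omega_i)_{i\in\Lambda_{4L}}$. We use the seminorm
\[
\|g\|_*=\Big(\sum_{S\in\cS_L}\frac{\|g_S\|^2}{|S|}\Big)^{1/2}.
\]

\paragraph{Step 1. The algorithm.} For an integer $\rho\in(L/2,L]$, set
\[
\Gamma=B_\rho\cup\{u:u_1=\rho\}\cup\{u:|u|\ge3L\},\qquad K=\{u\in A(r_0,R):\phi(u)=0\}.
\]
Let $K_\Gamma$ be the union of the connected components of $K$ that meet $\Gamma$. We have $F=0$ if and only if $K$ separates $0$ from infinity. A compact set that separates two points of the sphere has a component that separates them \cite[Chapter~V, Theorem~14.3]{New51}. Such a component must meet $\Gamma$, because $\Gamma$ is connected, unbounded and contains $0$. Hence $K_\Gamma$ determines $F$.

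To \emph{inspect} a closed unit square $\square$ of the grid is to query all $i\in\Lambda_{4L}$ such that $\square_i$ meets $N(\square)$. This reveals $\phi$ on $\square$. The algorithm first queries $\Lambda_\rho$ and inspects all the squares that meet $\Gamma$. Only finitely many squares then remain uninspected. At any stage, let $D$ be the union of the inspected squares. As long as some component of $K\cap D$ meets both $\Gamma$ and an uninspected square, the algorithm inspects the first such square in a fixed order.

When it stops, each component of $K\cap D$ that meets $\Gamma$ lies in the interior of $D$. Such a component has a relatively open and closed neighborhood in the compact set $K\cap D$ that also lies in the interior of $D$, so it is a component of $K$. Thus the algorithm has found $K_\Gamma$, and it determines $F^\xi$. Every inspected square meets $\Gamma\cup K_\Gamma$.

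\paragraph{Step 2. The revealment.} Let $i\in\Lambda_{2L}\setminus\Lambda_\rho$, let $x$ be the center of $\square_i$, and put
\[
d=\min\big(|x|-\rho,\ |x_1-\rho|,\ L\big)\ge1/2 .
\]
The interior of $x+B_d$ is disjoint from $\Gamma$. If $i$ is queried then $\Gamma\cup K_\Gamma$ meets $x+B_\ell$, since $\lambda\le C\log L$ on $B_{4L}$.

Suppose that $i$ is queried and that $d>2\ell$. Then a connected subset of $K$ joins $x+B_\ell$ to the complement of $x+B_{d/2}$. So the annulus $x+A(\ell,d/2)$ contains neither a positive nor a negative circuit. This last event depends only on the points in the interior of $x+B_d$, so it involves neither $\xi$ nor the variables in $\Lambda_\rho$. On $\dense(L/2)$ it implies, by duality, that the annulus is crossed by a black path and by a white path.

Hence, whatever $\xi$ and the values in $\Lambda_\rho$, the probability that $i$ is queried is at most $\pi_2(\ell,d/2)+\varepsilon(L/2)$. This bound is trivially true when $d\le2\ell$. By Corollary~\ref{c.two} and Lemma~\ref{l.arm}(ii), it is at most
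\[
\delta_i^\rho:=C\,\frac{L^{1-\kappa/2}}{d}\,\pi_1(L)^2 .
\]
Set $\delta_i^\rho=0$ for $i\in\Lambda_\rho$, and $\delta_i^\rho=1$ for $i\notin\Lambda_{2L}$. The coordinates of $x$ are half-integers, so for fixed $i$ the sum of $1/d$ over the admissible $\rho$ is at most $C\log L$. Therefore, for large $L$ and every $i\in\Lambda_{2L}$,
\begin{equation}\label{e.avg}
\frac2L\sum_{L/2<\rho\le L}\delta_i^\rho\le\bar\delta:=L^{-\kappa/4}\,\pi_1(L)^2\le1 .
\end{equation}

\paragraph{Step 3. Averaging over $\rho$.} Let $n=\lceil\bar\delta^{-1/2}\rceil$. Apply Lemma~\ref{l.ss} with $U=\Lambda_\rho$ and sum over $k=1,\dots,n$. Every $S\in\cS_L$ satisfies $1\le|S\setminus\Lambda_\rho|\le|S|$, so
\[
\sum_{S\in\cS_L,\ |S|\le n}\frac{\|(F^\xi)_S\|^2}{\sum_{i\in S}\delta_i^\rho}\le n\,\|F^\xi\|^2 .
\]
Average over $\rho$. By \eqref{e.avg} and the convexity of $y\mapsto1/y$, the denominator can be replaced by $|S|\bar\delta$. The sets with $|S|>n$ contribute at most $\|F^\xi\|^2/n$ to $\|F^\xi\|_*^2$. Hence
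\begin{equation}\label{e.xi}
\|F^\xi\|_*^2\le\Big(n\bar\delta+\frac1n\Big)\|F^\xi\|^2\le3\,\bar\delta^{1/2}\,\|F^\xi\|^2 .
\end{equation}

\paragraph{Step 4. Averaging over $\xi$.} If $F=1$, then each of $A(r_0,L)$ and $A(8L,R)$ is crossed by a positive or a negative path. The first event does not depend on $\xi$ and has probability at most $2\pi_1(L)$. The second, which we call $O$, depends only on $\xi$ and has probability at most $2\pi_1(8L,R)$. So $\|F^\xi\|^2\le2\pi_1(L)\un_O(\xi)$.

For $S\in\cS_L$, the component $F_S$ is the average of $(F^\xi)_S$ over $\xi$. Minkowski's inequality, \eqref{e.xi} and Lemma~\ref{l.arm}(i) give
\[
\|F\|_*\le\E\,\|F^\xi\|_*\le C\,\bar\delta^{1/4}\pi_1(L)^{1/2}\pi_1(8L,R)=CL^{-\kappa/16}\pi_1(L)\,\pi_1(8L,R)\le CL^{-\kappa/16}\pi_1(R).
\]
This proves the theorem with $\gamma=\kappa/8$.\qed

\subsection{Proof of Proposition~\ref{p.strict}}\label{ss.strict}

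Let $\cA^+$ and $\cA^-$ be the events that $A(r,R)$ is crossed by a positive path and by a negative path. Each has probability $\pi_1(r,R)$, and $\pi_2(r,R)\le\Pro[\cA^+\cap\cA^-]+\varepsilon(r)$.

\paragraph{Step 1. Reduction to one scale.} Let $s_1<\dots<s_n$ be the numbers $20^jr$, $j\ge0$, that lie in $[s_*,R/10]$. Here $s_*$ is a large constant, chosen last. Then $n\ge c\log(R/r)-C$. We shall choose deterministic rectangles $Q_k\subseteq A(3s_k,7s_k)$. Let $\cG_k$ be generated by the colored points in $N(Q_1\cup\dots\cup Q_k)$, with $\cG_0$ trivial, and put
\[
\psi_k^\pm=\Pro[\cA^\pm\mid\cG_k].
\]
The Harris inequality, applied given $\cG_n$, yields $\Pro[\cA^+\cap\cA^-]\le\E[\psi_n^+\psi_n^-]$. It is enough to show that
\begin{equation}\label{e.gain}
\Cov\big(\psi_k^+,\psi_k^-\mid\cG_{k-1}\big)\le-c\,\psi_{k-1}^+\psi_{k-1}^-\qquad(1\le k\le n),
\end{equation}
because then $\E[\psi_n^+\psi_n^-]\le(1-c)^n\pi_1(r,R)^2$.

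Fix $k$ and \textbf{take $s=s_k$ as the unit of length} in the description of sets. Write $\Pro'$ for the law given $\cG_{k-1}$, and assume that $\psi_{k-1}^\pm>0$, since otherwise \eqref{e.gain} is trivial. The conditioning only fixes points in $B_{2/5}$. So the Harris inequality holds under $\Pro'$, and the law of $\phi$ on $\{|u|\ge1\}$ is unchanged.

\paragraph{Step 2. Choice of the rectangle.} Let $z=(5,5)$. For $a,b\in[1,2]$, let $J$ be the indicator of a positive left-right crossing of
\[
Q=z+[-a,a]\times[-b,b].
\]
By the box-crossing property there is an absolute constant $c_1>0$ such that $\Var J\ge c_1$ for all large $s$ and all such $a,b$. Fix $w\le c_1/8$ with $1/w$ an integer. Define
\[
H=z+[-a-w,a+w]\times[-b,b],\qquad V=z+[-a,a]\times[-b-w,b+w].
\]
Let $\cH$ be the event that $H$ has a positive left-right crossing, and $\cV$ the event that $V$ has a negative top-bottom crossing. Then $J=1$ on $\cH$ and $J=0$ on $\cV$. In particular, $\cH$ and $\cV$ are disjoint.

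We choose $a$ and $b$ by the pigeonhole principle. For $0\le j\le1/w$, let $P_j$ be the probability of a positive left-right crossing of $z+[-1-jw,1+jw]\times[-2+jw,2-jw]$. Some $j<1/w$ satisfies $P_j-P_{j+1}\le w$. Take $a=1+jw$ and $b=2-(j+1)w$, so that $V$ and $H$ are the rectangles numbered $j$ and $j+1$. Both lie in $[3,7]^2$. By duality, if $s_*$ is large,
\begin{equation}\label{e.almost}
\Pro[\cH]+\Pro[\cV]\ge P_{j+1}+1-P_j-\varepsilon(s)\ge1-2w .
\end{equation}
We set $Q_k=Q$ and write $\chi$ for the configuration in $N(Q)$. Note that $J$ is a function of $\chi$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.33]
\fill[black!65,even odd rule] (-10,-10) rectangle (10,10) (-9,-9) rectangle (9,9);
\fill[black!65,even odd rule] (-2,-2) rectangle (2,2) (-1,-1) rectangle (1,1);
\fill[black!65] (1,0) rectangle (4,1);
\fill[black!65] (3,0) rectangle (3.25,6.5);
\fill[black!65] (6.75,3.5) rectangle (7,10);
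\filldraw[fill=black!10] (-8,-8) rectangle (-7,7);
\filldraw[fill=black!10] (-8,-8) rectangle (8,-7);
\filldraw[fill=black!10] (7.5,-8) rectangle (8,4);
\filldraw[fill=black!10] (-8,6.75) rectangle (6.5,7);
\filldraw[fill=black!10] (3.5,3) rectangle (8,3.25);
\draw[dashed] (3.5,3.5) rectangle (6.5,6.5);
\node at (5,5) {$Q$};
\fill (0,0) circle (0.12);
\end{tikzpicture}
\caption{The annuli and rectangles used by $G_1$ (dark) and by $G_2$ (light). A positive left-right crossing of $H$ joins the two dark parts. A negative top-bottom crossing of $V$ closes a negative circuit.}\label{f.gadget}
\end{figure}

\paragraph{Step 3. Forcing the positive arm through $Q$.} See Figure~\ref{f.gadget}. Let $G_1$ be the event that there are positive crossings of $A(r/s,2)$ and $A(9,R/s)$, positive circuits in $A(1,2)$ and $A(9,10)$, and positive crossings in the long direction of
\[
[1,4]\times[0,1],\quad [5-a-w,\,5-a-\tfrac w2]\times[0,\,5+b],\quad [5+a+\tfrac w2,\,5+a+w]\times[5-b,\,10].
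\]
Let $G_2$ be the event that there are negative crossings in the long direction of
\begin{gather*}
[-8,\,5+a]\times[5+b+\tfrac w2,\,5+b+w],\quad [-8,-7]\times[-8,7],\quad [-8,8]\times[-8,-7],\\
[\tfrac{15}2,8]\times[-8,4],\quad [5-a,\,8]\times[5-b-w,\,5-b-\tfrac w2].
\end{gather*}
Put $G=G_1\cap G_2$. On $G_1\cap\cH$, the crossing of $H$ meets the two vertical crossings of $G_1$, and $\cA^+$ occurs. On $G_2\cap\cV$, the crossing of $V$ meets the first and last crossings of $G_2$. This closes a negative circuit in $A(2,8)$, so $\cA^+$ fails. Thus
\begin{equation}\label{e.agree}
\un_{\cA^+}=J\qquad\text{on }G\cap(\cH\cup\cV).
\end{equation}

The region used by $G_1$ is at distance at least $w/2$ from $V$ and from the region used by $G_2$. The region used by $G_2$ is also at distance at least $w/2$ from $H$. Since $\lambda$ is logarithmic, the images of these sets under $N$ are correspondingly disjoint if $s_*$ is large. So the following hold under $\Pro'$:
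\begin{itemize}
\item $G_1$ is independent of $(G_2,\cV)$, and $G_2$ is independent of $(G_1,\cH)$;
\item $G$ is determined by the points outside $N(Q)$, since $Q=H\cap V$.
\end{itemize}
The event $\cA^+$ implies the two annulus crossings in $G_1$. The other requirements in $G_1$ and $G_2$ follow from a bounded number of box crossings in $A(1,10)$. By the Harris inequality and the box-crossing property,
\begin{equation}\label{e.PG}
\Pro'[G]=\Pro'[G_1]\,\Pro'[G_2]\ge c\,\psi_{k-1}^+ ,
\end{equation}
where $c$ depends only on $w$. The Harris inequality also gives
\[
\Pro'[\cH\mid G]=\Pro'[\cH\mid G_1]\ge\Pro[\cH],\qquad\Pro'[\cV\mid G]=\Pro'[\cV\mid G_2]\ge\Pro[\cV].
\]
Together with \eqref{e.almost} and \eqref{e.agree}, this shows that $\Pro'[\un_{\cA^+}\ne J\mid G]\le2w$.

Let $h^+=\Pro'[\cA^+\mid G,\chi]$ and $e^+=\Pro'[\cA^+\setminus G\mid\chi]$. Since $G$ does not depend on $\chi$, both are increasing functions of $\chi$, and
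\begin{equation}\label{e.plus}
\psi_k^+=\Pro'[G]\,h^++e^+,\qquad 0\le h^+\le1,\qquad\E'|h^+-J|\le2w .
\end{equation}

\paragraph{Step 4. The negative arm, and conclusion.} Define $\widetilde G$ by writing down $G$ with $a$ and $b$ exchanged, then reflecting in the diagonal $\{u_1=u_2\}$ and swapping the colors. The events $\cH$ and $\cV$ exchange roles: on $\widetilde G$, the event $\cV$ implies $\cA^-$ and the event $\cH$ prevents it. The argument of Step~3 gives $\Pro'[\widetilde G]\ge c\,\psi_{k-1}^-$, and decreasing functions $h^-,e^-$ of $\chi$ such that
\begin{equation}\label{e.minus}
\psi_k^-=\Pro'[\widetilde G]\,h^-+e^-,\qquad0\le h^-\le1,\qquad\E'|h^--(1-J)|\le2w .
\end{equation}
By \eqref{e.plus} and \eqref{e.minus},
\[
\Cov'(h^+,h^-)\le\Cov(J,1-J)+4w\le-c_1/2 .
\]
Expand $\Cov'(\psi_k^+,\psi_k^-)$ into four terms. The three terms that involve $e^+$ or $e^-$ are non-positive by the Harris inequality. Hence, by \eqref{e.PG} and its analogue for $\widetilde G$,
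\[
\Cov'(\psi_k^+,\psi_k^-)\le-\frac{c_1}2\,\Pro'[G]\,\Pro'[\widetilde G]\le-c\,\psi_{k-1}^+\psi_{k-1}^- .
\]
This is \eqref{e.gain}.\qed

\appendix

\section{The second moment method}\label{a.second}

We prove Lemma~\ref{l.second}, following the scheme of \cite{HPS97,SS10}. Call a point of the process, with its trajectory and its colors, a \emph{particle}. The following two properties hold a.s.
\begin{itemize}
\item[(P1)] \emph{Each bounded set is visited by finitely many particles during $[0,1]$.} Choose $\beta$ such that $\Pro[\sup_{t\le1}|Y_t|\le\beta]\ge1/2$. By the strong Markov property, a particle that enters the open box $(-r,r)^2$ before time $1$ then stays in $B_{r+\beta}$ for one unit of time with probability at least $1/2$. By stationarity, the expected number of particles that enter is at most four times the area of $B_{r+\beta}$.
\item[(P2)] \emph{No two particles have a discontinuity, in position or in color, at the same time.} Indeed, given the initial configuration the particles evolve independently. Each has countably many discontinuities, and a.s.\ none at any given time.
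\end{itemize}

\begin{proof}[Proof of Lemma~\ref{l.second}]
Let $X_R=\int_0^1m(\omega(t))\,dt$, where $m$ is defined at scale $R$. By stationarity and \eqref{e.second}, $\E[X_R]=\pi_1(R)$ and $\E[X_R^2]\le C\pi_1(R)^2$. So $\Pro[X_R>0]\ge c$, and the event
\[
E=\{X_R>0\text{ for infinitely many }R\}
\]
has probability at least $c$. We claim that $E$, (P1) and (P2) imply the existence of an exceptional time in $[0,1]$. This suffices: the marked Poisson process of particles is ergodic under the translations of $\Z^2$, so a.s.\ some translate of $E$ occurs, and the conclusion is translation invariant.

If $m>0$, then $A(r_0,R/8)$ is crossed by a positive path. So on $E$ there are $R_n\to\infty$ and $t_n\in[0,1]$ such that $A(r_0,R_n)$ is crossed by a positive path at time $t_n$. Passing to a subsequence, we may assume that $t_n\to t$. By (P2), all particles but at most one are continuous at time $t$. Choose $r\ge r_0$ so large that the discontinuous particle, if there is one, stays outside $N(\{|u|\ge r\})$ during $[0,1]$.

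Suppose that $u_n\to u$ along a subsequence, where $|u_n|\ge r$ and $u_n$ is positive at time $t_n$. The particle closest to $u_n$ at time $t_n$ is black and lies at distance less than $\lambda(u_n)$. By (P1), we may assume that it is the same particle for all $n$, and it is not the discontinuous one. At time $t$, this particle is black and lies at distance at most $\lambda(u)$ from $u$. No continuous particle is closer to $u$, and the discontinuous one is at distance at least $\lambda(u)$. So $u$ is black at time $t$.

Now fix $r'>r$. For large $n$, the annulus $A(r,r')$ is crossed by a positive path at time $t_n$. A subsequential Hausdorff limit of these paths is a connected set that meets $\partial B_r$ and $\partial B_{r'}$, and it is black at time $t$ by the previous paragraph. By (P1), only finitely many cells of $\omega(t)$ meet $\partial B_r$, and cells are convex. Since $r'$ is arbitrary, one of these cells lies in an unbounded black component. So $t$ is exceptional.
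\end{proof}

\end{document}
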